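# Simple grammar bisimilarity without backtracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poças, Silva and Vasconcelos showed that bisimilarity in a simple grammar can be decided in time polynomial in the size of the grammar, its valuation, and the seminorms of the input words. We give a short, self-contained proof. Their algorithm guesses which of two rules applies to each pair of nonterminals, and much of their proof deals with wrong guesses. We show that the right rule is determined by an equality of languages, which can be decided beforehand. In a separate section, we point out a gap in their application to session types, and close it by showing that simple grammar bisimilarity is decidable in polynomial time.

*Keywords:* simple grammars, bisimulation, language equivalence, session types.

## 1. Introduction

Two processes are bisimilar when each can keep matching the moves of the other. For processes given by context-free grammars this relation is decidable, although language equivalence is not. The deterministic grammars, called *simple*, are of practical interest, because comparing two context-free session types amounts to a bisimilarity question in such a grammar.

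Our purpose is to give a simpler proof of the main theorem of Poças, Silva and Vasconcelos [PSV26], by way of a simpler algorithm.

**Theorem 1.1.** *Bisimilarity of two words $\gamma,\delta$ in a simple grammar $\mathcal G$ is decidable in time polynomial in the size of $\mathcal G$, the valuation of $\mathcal G$, and the seminorms of $\gamma$ and $\delta$.*

An equation $X\alpha\sim Y\beta$ can hold in two ways. Either one head is a left factor of the other, say $X\sim Y\rho$, or the tails $\alpha,\beta$ are uniquely determined. Telling these apart looks like another bisimilarity problem, so the algorithm of [PSV26] tries the first and backtracks on failure. But *if the equation holds at all*, the first alternative occurs exactly when $X$ and $Y\rho$ generate the same language. Languages ignore unnormed nonterminals, and once those are deleted the second alternative never occurs. Hence one procedure, which never retracts a step, first computes all the right choices and then decides bisimilarity.

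The proof occupies Sections 2–5 and uses no outside results.

In [PSV26], Theorem 1.1 is applied to session types through a linear bound on the valuation. That bound turns out to be false. To recover the application we also prove the following, which answers a question left open there.

**Theorem 1.2.** *Simple grammar bisimilarity is decidable in polynomial time. Consequently, so is equivalence of context-free session types.*

This second theorem relies on published results, mainly about compressed words, and plays no part in the proof of the first.

### 1.1. Related work

Korenjak and Hopcroft [KH66] decided language equivalence of simple grammars, and the idea of factoring $X$ as $Y\rho$ goes back to them. Caucal [Cau89] obtained a bound polynomial in the size and the valuation, and Hirshfeld, Jerrum and Moller [HJM96] a polynomial one. For arbitrary context-free grammars, bisimilarity is decidable [CHS95], EXPTIME-hard [Kie13], and in 2-EXPTIME [BCS95, Jan13].

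The closest work is [PSV26]. We keep its two rules, which it traces to Jančar and Moller [JM99]. We also keep its use of the first pair encountered as a representative, and its way of counting words along norm-reducing sequences. The table shows what changes; the parameters $n,d,v$ are defined in Section 2.

| | [PSV26] | Sections 2–5 |
|---|---|---|
| Cases in the algorithm | ten, with subcases | four |
| Basis | updated by backtracking | only grows |
| Soundness argument | coinductive congruence, failure propagation | two short inductions |
| Iterations | $O(n^{12}d^2v^2)$ | $O(n^4dv)$ |

Caucal's paper on stateless deterministic pushdown automata [Cau93] is also close. As we recall its statement, it gives a bound polynomial in the size and the valuation for acceptance by stack letters, so it appears to anticipate Theorem 1.1. We have not been able to compare the proofs, and we claim no priority over it for any individual step.

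### 1.2. Paper outline and technical contributions

Section 2 collects standard facts, most of which appear in [Jan13]. Section 3 proves the dichotomy described above. Its uniqueness part is in [PSV26] and rests on an argument from [CHS95]; what we add to that account is the criterion by languages. Section 4 presents the algorithm, which skips redundant pairs as Hopcroft and Karp do [HK71]. Section 5 proves Theorem 1.1, using the induction that underlies Caucal's self-bisimulations [Cau90]. Section 6 treats session types and proves Theorem 1.2.

## 2. Background

### 2.1. Grammars and bisimulations

A *simple grammar* $\mathcal G$ has finitely many nonterminals $X,Y,\dots$, terminals $a,b,\dots$, and productions $X\xrightarrow{a}\alpha$, with at most one production for each $X$ and $a$. Greek letters denote words of nonterminals. Each production gives transitions $X\beta\xrightarrow{a}\alpha\beta$.

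For a word $u$ of terminals, let $\alpha\cdot u$ be the word reached from $\alpha$ by reading $u$, if there is one. The *traces* and the *language* of $\alpha$ are
$$\mathrm{Tr}(\alpha)=\{u:\alpha\cdot u\text{ is defined}\},\qquad L(\alpha)=\{u:\alpha\cdot u=\varepsilon\}.$$
Since transitions are deterministic, equality of trace sets is the largest bisimulation. So $\alpha$ and $\beta$ are *bisimilar*, written $\alpha\sim\beta$, iff $\mathrm{Tr}(\alpha)=\mathrm{Tr}(\beta)$.

Write $\alpha\sim_k\beta$ if the two words have the same traces of length at most $k$. If $\alpha\sim_1\beta$, the *derivatives* of $(\alpha,\beta)$ are the pairs $(\alpha\cdot a,\beta\cdot a)$ for the enabled terminals $a$.

We may assume that every nonterminal has a production. Otherwise, add a nonterminal $\bot$ and a terminal $e$, give a production $X\xrightarrow{e}X$ to each nonterminal that has none (including $\bot$), and replace the input by $(\gamma\bot,\delta\bot)$. The traces of $\alpha\bot$ are the old traces of $\alpha$, with the maximal ones extended by powers of $e$. So the answer is unchanged, as are the seminorms and the valuation defined below.

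Under this assumption, $L(\alpha)$ is the set of maximal traces of $\alpha$. Moreover,
$$\mathrm{Tr}(\alpha\beta)=\mathrm{Tr}(\alpha)\cup L(\alpha)\mathrm{Tr}(\beta),\qquad L(\alpha\beta)=L(\alpha)L(\beta).\tag{$*$}$$

**Proposition 2.1 (Basic properties).**

1. *If $\alpha\sim\beta$, then $L(\alpha)=L(\beta)$, and $\alpha\cdot u\sim\beta\cdot u$ for every trace $u$.*
2. *If $\alpha\sim_1\beta$ and all derivatives of $(\alpha,\beta)$ lie in $\sim_k$, then $\alpha\sim_{k+1}\beta$.*
3. *If $\alpha\sim_k\beta$ and $\eta\ne\varepsilon$, then $\alpha\eta\sim_k\beta\eta$ and $\eta\alpha\sim_{k+1}\eta\beta$. Hence $\sim_k$ and $\sim$ are congruences.*

*Proof.* Items 1 and 2 are immediate. Item 3 follows from $(*)$: the traces of length at most $k$ determine the maximal traces shorter than $k$, and every word of $L(\eta)$ is nonempty. ∎

### 2.2. Norm, seminorm and valuation

A word $\alpha$ is *normed* if $L(\alpha)\neq\emptyset$. Its *norm* $\|\alpha\|$ is the least length of a word in $L(\alpha)$, or $\infty$ if there is none. Its *seminorm* $s(\alpha)$ is the norm of its longest normed prefix. The *valuation* of $\mathcal G$ is the largest seminorm of a right-hand side.

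Let $n$ be the number of nonterminals and $d$ the largest number of productions of one nonterminal. Let $v$ be the maximum of $1$, the valuation, $s(\gamma)$ and $s(\delta)$. We have $\|X\|=1+\min\|\alpha\|$, taken over the productions $X\xrightarrow{a}\alpha$. Iterating these equations $n$ times from $\infty$ computes all norms. They also show that $\|X\|\le v+1$ for normed $X$.

If $\theta$ is normed, then $\theta\alpha\sim\theta\beta$ implies $\alpha\sim\beta$, by reading a word of $L(\theta)$. If $\theta$ is unnormed, then $\theta\alpha\sim\theta$ by $(*)$. We therefore *prune* all words, deleting whatever follows the first unnormed nonterminal. A pruned word $\alpha$ has length at most $s(\alpha)+1$.

Order the terminals. A *canonical step* applies to a word whose first letter $X$ is normed: it uses the production $X\xrightarrow{a}\eta$ with $\|\eta\|=\|X\|-1$ and least $a$. For $0\le k\le s(\alpha)$, let $[\alpha]_k$ be the result of $k$ canonical steps. We call these $s(\alpha)+1$ words the *reducts* of $\alpha$. They have seminorm at most $s(\alpha)$, and a reduct of a reduct is a reduct. For normed $\alpha$, the canonical steps spell the lexicographically first shortest word of $L(\alpha)$, which we denote by $u_\alpha$.

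Finally, order the nonterminals linearly so that $\|X\|>\|Y\|$ implies $X>Y$.

## 3. Splitting and uniqueness

We begin with equations in one unknown.

**Lemma 3.1 (Common tails).** *Suppose that $\sigma\alpha\sim\tau\alpha$ but $\sigma\not\sim\tau$. Then $L(\sigma)\neq L(\tau)$, the word $\alpha$ is unnormed, and $\sigma\alpha'\sim\tau\alpha'$ implies $\alpha'\sim\alpha$.*

*Proof.* Take a shortest trace that distinguishes $\sigma$ from $\tau$, and drop its last letter. This gives $u$ such that $\sigma\cdot u$ and $\tau\cdot u$ enable different terminals. Since $(\sigma\cdot u)\alpha\sim(\tau\cdot u)\alpha$, they cannot both be nonempty. So one is $\varepsilon$ and the other is some $\eta\neq\varepsilon$.

Thus $u$ lies in exactly one of $L(\sigma)$ and $L(\tau)$. Also $\alpha\sim\eta\alpha$, which forces $\|\alpha\|=\infty$. Likewise $\alpha'\sim\eta\alpha'$, so $\alpha\sim_k\alpha'$ implies $\alpha\sim\eta\alpha\sim_{k+1}\eta\alpha'\sim\alpha'$. By induction, $\alpha\sim\alpha'$. ∎

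**Definition 3.2 (Splitting).** Let $X\ge Y$. The pair $(X,Y)$ *splits* if $X$ is normed and $L(X)=L(Y\theta)$ for some $\theta$. For any normed $X\geq Y$, put $\rho_{XY}=[X]_{\|Y\|}$.

If $(X,Y)$ splits, then $u_X=u_Yu_\theta$. Hence $X\cdot u_Y=\rho_{XY}$, and this word has the same language as $(Y\theta)\cdot u_Y=\theta$. So a pair of normed nonterminals $X\ge Y$ splits iff $L(X)=L(Y\rho_{XY})$.

**Lemma 3.3 (Dichotomy).** *Let $X\ge Y$ and $X\alpha\sim Y\beta$.*

1. *If $(X,Y)$ splits, then $X\sim Y\rho_{XY}$ and $\rho_{XY}\alpha\sim\beta$.*
2. *Otherwise $X\alpha$ is unnormed, and $X\alpha'\sim Y\beta'$ implies $\alpha'\sim\alpha$ and $\beta'\sim\beta$.*

*Proof.* If $X$ is unnormed, we are in the second case. Pruning gives $\alpha=\alpha'=\varepsilon$, so $Y\beta\sim Y\beta'$. Either $Y$ is normed and cancels, or $\beta=\beta'=\varepsilon$.

Now let $X$, and hence $Y$, be normed. The word $u_Y$ is a trace of $X\alpha$ of length at most $\|X\|$, so $\rho=X\cdot u_Y$ is defined. Reading $u_Y$ on both sides gives $\rho\alpha\sim\beta$, and therefore $X\alpha\sim Y\rho\alpha$.

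If $(X,Y)$ splits, then $\rho=\rho_{XY}$ and $L(X)=L(Y\rho)$. So $X\sim Y\rho$ by Lemma 3.1.

Otherwise $L(X)\ne L(Y\rho)$, so $X\not\sim Y\rho$. As above, $X\alpha'\sim Y\beta'$ gives $\rho\alpha'\sim\beta'$ and $X\alpha'\sim Y\rho\alpha'$. By Lemma 3.1, $\alpha$ is unnormed and $\alpha'\sim\alpha$. Finally, $\beta'\sim\rho\alpha'\sim\rho\alpha\sim\beta$. ∎

## 4. The basis-growing algorithm

Besides $\mathcal G$ and $(\gamma,\delta)$, the algorithm takes a set $S$ of pairs $X\geq Y$ of normed nonterminals. We call $S$ *adequate* if, whenever $X\ge Y$ and $X\alpha\sim Y\beta$, we have $(X,Y)\in S$ iff $(X,Y)$ splits. The set of all splitting pairs is adequate, and we compute it in Section 5.4.

The algorithm keeps a worklist $W$, initially holding $(\gamma,\delta)$. It also keeps a set $R$ of treated pairs and a basis $\mathcal B$, both initially empty. The *heads* of a pair $(X\alpha,Y\beta)$ are $X,Y$. To *record* a pair is to add it to $\mathcal B$ and its derivatives to $W$. If $\mathcal B$ already has a pair with the same heads, recording does nothing.

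While $W$ is nonempty, remove a pair from it and apply the first case that fits.

**Case 1 (Known pair).** The pair lies in the least equivalence relation containing $R$. Discard it.

**Case 2 (Mismatch).** The two words enable different terminals. Return 'NO'.

In the remaining cases both words are nonempty. Swapping them if necessary, write the pair as $(X\alpha,Y\beta)$ with $X\ge Y$, and add it to $R$.

**Case 3 (Heads in $S$).** Record $(X,Y\rho_{XY})$. Add $(\rho_{XY}\alpha,\beta)$ to $W$.

**Case 4 (Heads not in $S$).** Record $(X\alpha,Y\beta)$. Let $(X\alpha_0,Y\beta_0)$ be the pair of $\mathcal B$ with these heads. Add $(\alpha,\alpha_0)$ and $(\beta,\beta_0)$ to $W$.

When $W$ is empty, return 'YES'.

As an illustration, take the grammar that motivates backtracking in [PSV26]:
$$X\xrightarrow{a}\varepsilon,\quad X\xrightarrow{b}\varepsilon,\quad Y\xrightarrow{a}\varepsilon,\quad Y\xrightarrow{b}C,\quad C\xrightarrow{c}C.$$
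Here $X$ and $Y$ have equal norms and different languages, so they do not split. On input $(XC,YC)$, Case 4 applies. Every pair it generates is $(C,C)$ after pruning, and the answer is 'YES'.

## 5. Correctness of the algorithm

### 5.1. 'YES'-soundness

**Lemma 5.1.** *If the algorithm returns 'YES', then $\gamma\sim\delta$.*

*Proof.* Consider the final $R$ and $\mathcal B$. Every pair that ever entered $W$, including $(\gamma,\delta)$, lies in the equivalence generated by $R$. So it suffices to show $R\subseteq{\sim_k}$ for all $k$. This is trivial for $k=0$.

Suppose $R\subseteq{\sim_k}$. The heads of each pair in $\mathcal B$ passed the test of Case 2, and its derivatives entered $W$. Hence $\mathcal B\subseteq{\sim_{k+1}}$. Take $(X\alpha,Y\beta)\in R$. In Cases 3 and 4 respectively, Proposition 2.1(3) gives
$$X\alpha\sim_{k+1}Y\rho_{XY}\alpha\sim_{k+1}Y\beta,\qquad X\alpha\sim_{k+1}X\alpha_0\sim_{k+1}Y\beta_0\sim_{k+1}Y\beta.$$
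Thus $R\subseteq{\sim_{k+1}}$. ∎

### 5.2. 'NO'-soundness

**Lemma 5.2.** *If $S$ is adequate and $\gamma\sim\delta$, then the algorithm does not return 'NO'.*

*Proof.* All pairs in $W$ and $\mathcal B$ remain bisimilar throughout the run. Indeed, derivatives of bisimilar pairs are bisimilar, and the other pairs added in Cases 3 and 4 are bisimilar by items 1 and 2 of Lemma 3.3. So Case 2 never applies. ∎

### 5.3. Termination

**Lemma 5.3.** *The algorithm stops after $O(n^4dv)$ iterations, and all words it handles have length $O(n^2v)$. If Case 4 is never used, it stops after $O(n^2dv)$ iterations.*

*Proof.* Call *seeds* the words $\gamma,\delta$ and the words in derivatives of pairs of $\mathcal B$. Since $|\mathcal B|\le n^2$, there are $O(n^2d)$ seeds.

Every word entering $W$ is empty or a reduct of a seed. Indeed, $\rho_{XY}\alpha$ is a reduct of $X\alpha$, and deleting the first letter of a pruned word leaves a reduct of it or $\varepsilon$. This also covers $\alpha_0$ and $\beta_0$, because $X\alpha_0$ and $Y\beta_0$ were once in $W$.

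When a pair enters $\mathcal B$, its seminorms are at most the largest seminorm of an existing seed. In Case 4 this is clear, and in Case 3 both equal $\|X\|\le s(X\alpha)$. One transition raises a seminorm by at most $v$. So all seminorms are at most $(n^2+1)v$, and only $N=O(n^4dv)$ distinct words enter $W$. Without Case 4, all seeds have seminorm at most $2v+1$, so $N=O(n^2dv)$.

Each pair added to $R$ merges two equivalence classes of these words, so $|R|<N$. Hence at most $1+n^2d+2N$ pairs ever enter $W$. ∎

### 5.4. Computing the splitting pairs

*Proof of Theorem 1.1.* By Lemmas 5.1–5.3, it only remains to compute an adequate set.

Let $\mathcal G^\circ$ be $\mathcal G$ with the unnormed nonterminals deleted, along with all productions that mention them. A path to $\varepsilon$ uses no deleted production. So normed words keep their languages, and every remaining nonterminal keeps a production. In $\mathcal G^\circ$, the traces of a word are exactly the prefixes of the words in its language. Hence bisimilarity in $\mathcal G^\circ$ is language equality.

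All words of $\mathcal G^\circ$ are normed, so the second case of Lemma 3.3 cannot occur there. The set of *all* pairs $X\geq Y$ is therefore adequate for $\mathcal G^\circ$. With this set, run the algorithm in $\mathcal G^\circ$ on $(X,Y\rho_{XY})$, for each $X\ge Y$. These runs, at most $n^2$ in number and never using Case 4, find the splitting pairs of $\mathcal G$.

One more run, in $\mathcal G$ with $S$ the set of splitting pairs, decides whether $\gamma\sim\delta$. The total is $O(n^4dv)$ iterations, each taking time polynomial in $v$ and the size of $\mathcal G$. ∎

## 6. Context-free session types

In [PSV26], a session type is translated in polynomial time into a word of a simple grammar, and two types are equivalent when their words are bisimilar. The lemma "Linear conversion of types into grammars" there asserts that the valuation is at most the size of the type. Its proof applies a bound for closed types to open subterms, and the assertion fails.

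To see this, consider the closed type $T_1$ of size at most $5m$ given by
$$T_1=\mu a_1.\oplus\{l:\mathsf{skip},\ r:T_2\},\qquad T_i=\mu a_i.\oplus\{l:a_{i-1};a_{i-1},\ r:T_{i+1}\}\quad(1<i\le m),$$
where $T_m$ has no branch $r$. The nonterminals $X_i$ for these types have the productions
$$X_1\xrightarrow{\oplus l}\varepsilon,\qquad X_i\xrightarrow{\oplus l}X_{i-1}X_{i-1}\quad(i>1),\qquad X_i\xrightarrow{\oplus r}X_{i+1}\quad(i<m).$$
Give $X_i$ weight $2^i-1$. Each $l$-step lowers the total weight by one, and each $r$-step raises it. So $\|X_i\|=2^i-1$, and the valuation is at least $2^m-1$.

Theorem 1.1 alone thus gives no polynomial bound for session types. The rest of this section proves Theorem 1.2, which does. We replace the explicit set $R$ by a small graph with compressed labels, in the spirit of Stallings folding [Sta83] and its compressed version by Linton [Lin21].

### 6.1. Compressed words

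From now on, $f,g,w$ also denote words of nonterminals. A word is *compressed* if it is given by a straight-line program, that is, an acyclic grammar with one rule per symbol. We use three known results.

- **(A)** In a simple grammar, $L(\alpha)=L(\beta)$ is decidable in polynomial time, and $[X]_k$ is computable in polynomial time for $k$ in binary [HJM96]. Hence the splitting pairs and the words $\rho_{XY}$ are computable in polynomial time.
- **(B)** Lengths, factors, reversals and longest common prefixes of compressed words are computable in polynomial time; see [Loh12].
- **(C)** From a compressed word $w$, recompression computes in polynomial time a grammar for $w$ with rules $A\to A'A''$ and $A\to (A')^k$ [Jeż15, I17]. Its parse tree arises from $w$ in a polynomial number $H$ of rounds. Each round cuts the current sequence of symbols into blocks, and replaces each block by a symbol that depends only on the block. Within a round, whether two neighbours share a block depends only on those two symbols.

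We keep all our words in one straight-line program with binary rules. A concatenation adds one rule. A factor adds a number of rules linear in the height, without increasing the height. So polynomially many operations keep the program of polynomial size.

A *graph* has finitely many edges $(p,f,q)$, labelled by nonempty compressed words $f$. It is *deterministic* if the labels leaving each vertex start with distinct letters. It is *prefix-free* if no label is a prefix of the label of another edge with the same source. *Suffix-free* is defined dually, using targets.

The next lemma is a variant of Jeż's theorem on automata with compressed labels [Jeż12]. The first half of its proof is the usual local consistency argument (compare [I17]).

**Lemma 6.1 (Reading).** *Given a prefix-free graph, a vertex $p$ and a compressed word $w$, one can compute in polynomial time the longest prefix of $w$ that labels a path from $p$, and the end of that path. By reversal, the dual statement holds for suffix-free graphs.*

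*Proof.* Apply (C) to $w$, and fix a label $f$ of length at least two. For an occurrence of $f$ in $w$, let $I_j$ be the set of positions strictly inside $f$ at which two symbols meet after round $j$. The *cut* of the occurrence is the least element of the last nonempty $I_j$. It is where the occurrence first passes from one child to the next in the lowest node covering it.

We define sets $K_j\subseteq I_j$, the same for all occurrences. Consecutive elements of $K_j$ will enclose a single symbol, also the same for all occurrences. Take $K_0=I_0$. An element of $K_j$ other than its minimum and maximum has the same two neighbouring symbols in every occurrence. So it survives the next round in all occurrences or in none, and we let $K_{j+1}$ consist of these survivors. By induction, each element of $I_j\setminus K_j$ is the minimum or maximum of an earlier $K_i$. Hence every cut is the minimum or maximum of some $K_i$ with $i<H$, and $f$ has at most $2H$ cuts.

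Now let $\mathrm{Read}(A,i,q)$ start at position $i$ of the word of $A$ and at vertex $q$. It follows edges for as long as a label matches and ends within $A$, and returns the position and vertex reached. At most one edge matches at a time, and (B) finds it.

If $A$ is a letter, this is immediate. Otherwise we go through the children of $A$ from left to right, beginning with a recursive call on the child containing position $i$, and stopping if we reach the end of $A$. After each call there are three possibilities.

- The call reached the end of its child. We enter the next child at offset $0$.
- It stopped earlier, and no label matches within $A$. We are done.
- It stopped earlier, and a label matches. That label leaves the child at one of its cuts. We enter a later child at an offset determined by $A$, the edge and the cut.

So, apart from the first call of each invocation, all calls have arguments in one set of polynomial size. We memoize them. For a rule $A\to(A')^k$, the arguments repeat after polynomially many calls. The reading is then periodic, and we skip as many full periods as fit in $A$. Each invocation thus does polynomial work and makes at most one unmemoized call, on a lower symbol. ∎

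### 6.2. Certificates

A *definition* is a pair $(X,Y\rho_{XY})$ where $X>Y$ and $(X,Y)$ splits. Let $D$ be a set of definitions with distinct left sides. Write $h(\sigma)$ for the result of replacing defined letters in $\sigma$ until none is left. All letters of $Y\rho_{XY}$ are smaller than $X$, so $D$ provides a straight-line program for $h(\sigma)$.

A *certificate* consists of such a set $D$, a finite set of pairs $\mathcal B\supseteq D$, and a deterministic graph with a vertex $o$ that has no outgoing edges. A vertex *accepts* the labels of its paths to $o$. We require the following.

1. $\mathcal B\subseteq{\sim_1}$.
2. If $(\sigma,\tau)$ is $(\gamma,\delta)$ or a derivative of a pair of $\mathcal B$, then some vertex accepts both $h(\sigma)$ and $h(\tau)$.
3. If two labels leaving $p$ start with $X>Y$, then $p$ accepts both words of some pair $(X\alpha_0,Y\beta_0)\in\mathcal B$.

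By Lemma 6.1, certificates can be checked in polynomial time.

**Lemma 6.2 (Soundness of certificates).** *If a certificate exists, then $\gamma\sim\delta$.*

*Proof.* Let $R$ be the set of pairs $(\sigma,\tau)$ such that some vertex accepts both $\pi\sigma$ and $\pi\tau$, for some $\pi$. We show $\mathcal B\cup R\subseteq{\sim_k}$ by induction on $k$, the case $k=0$ being trivial.

Assume the claim for $k$. Then $h(\sigma)\sim_k\sigma$ for all $\sigma$, so conditions 1 and 2 give $\mathcal B\subseteq{\sim_{k+1}}$. Take $(\sigma,\tau)\in R$ with $\sigma\ne\tau$. The two accepting paths part at some vertex $p$. Up to symmetry, $\sigma=\theta X\alpha$ and $\tau=\theta Y\beta$, where $X>Y$ and $p$ accepts $X\alpha$ and $Y\beta$. For the pair given by condition 3, both $(\alpha,\alpha_0)$ and $(\beta,\beta_0)$ lie in $R$. So
$$X\alpha\sim_{k+1}X\alpha_0\sim_{k+1}Y\beta_0\sim_{k+1}Y\beta,$$
and $\sigma\sim_{k+1}\tau$. This completes the induction, and $\gamma\sim h(\gamma)\sim h(\delta)\sim\delta$. ∎

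### 6.3. Finding a certificate

**Lemma 6.3 (Construction of certificates).** *If $\gamma\sim\delta$, a certificate can be constructed in polynomial time.*

*Proof.* We work in phases. The set $D$ is initially empty and is fixed within a phase. All pairs of $\mathcal B$ will be bisimilar, so that $h(\sigma)\sim\sigma$.

Each vertex $p$ carries a word $\bar p$ without defined letters, and $\bar o=\varepsilon$. A *fact* is a triple $(p,w,q)$ with $\bar p\sim w\bar q$, where $w$ is pruned and has no defined letters, and $q=o$ if $w$ is unnormed. All edges will be facts, so none leaves $o$. A fact is *realized* if $w$ labels a path from $p$ to $q$.

To *register* a bisimilar pair $(\sigma,\tau)$, create a vertex $p$ with $\bar p=h(\sigma)$, and mark the facts $(p,h(\sigma),o)$ and $(p,h(\tau),o)$ as *required*. Each phase starts afresh, with $\mathcal B=D$, the vertex $o$ and no edges. It then registers $(\gamma,\delta)$ and the derivatives of the pairs of $D$.

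There are four ways to make progress.

- **(P1)** Take a bisimilar pair without defined letters whose heads $X>Y$ have no pair in $\mathcal B$. If $(X,Y)$ splits, add its definition to $D$ and start a new phase. Otherwise, add the pair to $\mathcal B$, register it and its derivatives, and call its vertex $b_{XY}$.
- **(P2)** Identify two distinct vertices whose words are bisimilar, keeping either word, and erase all edges.
- **(P3)** Add a fact as an edge, keeping the graph deterministic.
- **(P4)** Replace an edge by a fact with the same source, whose label is a nonempty prefix of the old label and at most $2/3$ as long.

By Lemma 3.3, a definition added in (P1) is a bisimilar pair. By the same lemma, once $b_{XY}$ exists, both words of any bisimilar pair with heads $X,Y$ are bisimilar to $\bar b_{XY}$.

We perform the following steps, returning to Step 1 as soon as progress is made.

*Step 1: make the graph suffix-free.* Treat the edges in order of increasing length, keeping the treated ones suffix-free. Let $(r,f,q)$ be the next edge. Apply Lemma 6.1 to $f$ without its first letter, to find the longest proper suffix of $f$ that labels a path of treated edges into $q$. Say the path starts at $t$, and let $f_1$ be the rest of $f$. Replace the edge by the fact $(r,f_1,t)$. If $|f_1|\le\frac23|f|$, this is (P4).

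Otherwise, suppose some treated edge has the form $(r',gf_1,t)$. Then $(r',g,r)$ is a fact. If $g=\varepsilon$, then $r'\ne r$ by determinism, and (P2) applies. If $g\ne\varepsilon$, then (P4) applies, because $|f_1|>\frac23|f|\ge\frac23|gf_1|$.

If there is no such edge, declare $(r,f_1,t)$ treated. By the maximal choice of the suffix, no treated label entering $t$ is a proper suffix of $f_1$. So the treated edges remain suffix-free.

*Step 2: inspect the branching vertices.* Suppose edges $(p,f,q)$ and $(p,g,t)$ start with $X>Y$, and $p$ is not $b_{XY}$. Then $f\bar q\sim\bar p\sim g\bar t$. Apply (P1) if $b_{XY}$ does not exist, and (P2) if it does.

*Step 3: inspect the required facts.* If all are realized, we have a certificate, with condition 3 ensured by Step 2. Otherwise, take an unrealized one, $(p,w,q)$.

Remove the longest prefix of $w$ that labels a path from $p$, say to $r$. This prefix is normed, since otherwise it would be all of $w$ and $r=o=q$. Cancelling it leaves an unrealized fact $(r,w',q)$. If $w'=\varepsilon$, apply (P2). If no label leaving $r$ starts with the first letter of $w'$, apply (P3).

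Otherwise, let $(r,f,t)$ be the edge starting with that letter. Write $f=f_1f_2$ and $w'=f_1w_2$, where $f_1$ is the longest common prefix. Both $f_1$ and $f_2$ are nonempty. So $f_1$ is normed, and $w_2\bar q\sim f_2\bar t$.

If $w_2=\varepsilon$, put $b=q$. If not, $w_2$ and $f_2$ start with distinct letters, say $X>Y$ in some order. Put $b=b_{XY}$, or apply (P1) if this vertex does not exist. With either choice of $b$ we have $\bar b\sim f_2\bar t$, so $(r,f_1,b)$ and $(b,f_2,t)$ are facts.

If $|f_1|\le\frac23|f|$, apply (P4). Otherwise $|f_2|<|f_1|/2\le|w|/2$. The fact $(b,f_2,t)$ is unrealized, since the last edge of its path would enter $t$ with a proper suffix of $f$ as its label. Repeat the argument with this fact in place of $(p,w,q)$. The length halves each time, so progress is made after $O(\log|w|)$ repetitions.

*Running time.* There are at most $n+1$ phases. A phase uses (P1) at most $n^2$ times. So it creates $O(n^2d)$ vertices, and uses (P2) $O(n^2d)$ times.

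Let $\ell$ be the largest length of a label of a required fact. Edge labels and vertex words are factors of these labels. At the start of a phase $\ell=O(v)$, because $h$ preserves seminorms. Each use of (P1) raises $\ell$ to at most $2\ell+v+1$. Since $v$ is at most exponential in the input size, $\log\ell$ stays polynomial.

Between uses of (P1) or (P2), edge labels only shrink. So each choice of a vertex and a first letter accounts for at most one use of (P3) and $O(\log\ell)$ uses of (P4). Altogether, we make polynomially many calls to (A), (B) and Lemma 6.1. ∎

*Proof of Theorem 1.2.* Run the construction of Lemma 6.3 for its polynomial time bound, and answer 'YES' iff it outputs a valid certificate. This is correct by Lemmas 6.2 and 6.3. For session types, first apply the translation into a simple grammar. ∎

## 7. Conclusion

The backtracking in [PSV26] can be avoided because, for heads that occur in a bisimilar pair, factoring up to bisimilarity coincides with factoring of languages. With this observation, Theorem 1.1 follows from one dichotomy, two inductions and a count of reducts. Combined with compression, the same dichotomy gives a polynomial bound, whose degree we have not tried to optimize.

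Both arguments depend on determinism through Lemma 3.1. They leave untouched the gap between EXPTIME and 2-EXPTIME for general context-free grammars.

## References

- [BCS95] O. Burkart, D. Caucal, B. Steffen. An elementary bisimulation decision procedure for arbitrary context-free processes. *MFCS*, 1995.
- [Cau89] D. Caucal. A fast algorithm to decide on simple grammars equivalence. *LNCS* 401, 66–85, 1989.
- [Cau90] D. Caucal. Graphes canoniques de graphes algébriques. *RAIRO Inform. Théor. Appl.* 24(4), 1990.
- [Cau93] D. Caucal. A fast algorithm to decide on the equivalence of stateless DPDA. *RAIRO Inform. Théor. Appl.* 27(1), 23–48, 1993.
- [CHS95] S. Christensen, H. Hüttel, C. Stirling. Bisimulation equivalence is decidable for all context-free processes. *Inf. Comput.* 121(2), 1995.
- [HJM96] Y. Hirshfeld, M. Jerrum, F. Moller. A polynomial algorithm for deciding bisimilarity of normed context-free processes. *Theor. Comput. Sci.* 158, 1996.
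- [HK71] J. Hopcroft, R. Karp. A linear algorithm for testing equivalence of finite automata. Technical report, Cornell University, 1971.
- [I17] T. I. Longest common extensions with recompression. *CPM*, 2017. arXiv:1611.05359.
- [Jan13] P. Jančar. Bisimilarity on Basic Process Algebra is in 2-ExpTime (an explicit proof). *Log. Methods Comput. Sci.* 9(1:10), 2013.
- [Jeż12] A. Jeż. Compressed membership for NFA (DFA) with compressed labels is in NP (P). *STACS*, 2012. arXiv:1110.2318.
- [Jeż15] A. Jeż. Faster fully compressed pattern matching by recompression. *ACM Trans. Algorithms* 11(3), 2015. arXiv:1111.3244.
- [JM99] P. Jančar, F. Moller. Techniques for decidability and undecidability of bisimilarity. *CONCUR*, 1999.
- [KH66] A. Korenjak, J. Hopcroft. Simple deterministic languages. *SWAT*, 1966.
- [Kie13] S. Kiefer. BPA bisimilarity is EXPTIME-hard. *Inf. Process. Lett.* 113(4), 2013.
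- [Lin21] M. Linton. The fully compressed subgroup membership problem. Preprint, 2021.
- [Loh12] M. Lohrey. Algorithmics on SLP-compressed strings: a survey. *Groups Complex. Cryptol.* 4(2), 2012.
- [PSV26] D. Poças, G. Silva, V. T. Vasconcelos. Simple grammar bisimilarity, with an application to session type equivalence. *Log. Methods Comput. Sci.* 22(4:5), 2026. arXiv:2407.04063.
- [Sta83] J. Stallings. Topology of finite graphs. *Invent. Math.* 71, 1983.
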